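\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ph}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\bnu}{\bar\nu}

\title{A short proof of the sub-critical hydrodynamic limit\\ of condensing two-species zero range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirr, Stamatakis and Zimmer showed that a symmetric two-species zero range process follows its hydrodynamic equation for as long as the solution is regular, positive and sub-critical, even if the process can condense. We give a short proof of this theorem. The sites are revealed one at a time, and a telescoping sum shows that the conditional law of a typical site almost satisfies the recursion defining the grand canonical measures. The entropy estimate then reduces to an inequality on a single site. Block averages, the equivalence of ensembles and large deviations are not used. The proof needs no regularity of the tails of the jump rate and no continuity of the partition function at criticality, and it allows rates of linear growth. For bounded rates it gives an algebraic rate of convergence.
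\end{abstract}

\section{Introduction}

In a two-species zero range process (ZRP), particles of two types move on a lattice at rates determined by the content of the site they leave. Under diffusive scaling, the densities of a symmetric ZRP with product equilibria should solve
\begin{equation}\label{PDE}
  \partial_t\rho=\Delta\Phi(\rho),\qquad \rho=(\rho_1,\rho_2),
\end{equation}
where $\Phi$ is the mean jump rate in equilibrium. For some rates, product equilibria exist only for a proper subset of the densities, and any excess mass condenses~\cite{EH,G}. The equilibria then lack the full exponential moments assumed in the classical proof by the entropy method~\cite{GPV},~\cite[Chapter~5]{KL}.

Yau's relative entropy method~\cite{Yau} is better suited to this situation. It was applied to asymmetric ZRPs with several species by Gro\ss kinsky and Spohn~\cite{GS}, and to condensing one-species ZRPs with sub-critical profiles by Stamatakis~\cite{S}. The work closest to ours is that of Dirr, Stamatakis and Zimmer, who derived~\eqref{PDE} for condensing two-species ZRPs~\cite[Theorem~3.2]{DSZ}. After computing the entropy production, they pass to block averages by a one-block estimate. This rests on the equivalence of ensembles at all densities, super-critical ones included~\cite{G}. They then apply a large deviation bound to the block densities, and control its rate function through the recession function of the thermodynamic entropy.

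Later methods give rates of convergence in other settings. Jara and Menezes~\cite{JM} combine Yau's inequality with integration by parts and concentration estimates for exclusion dynamics. El Kettani et al.~\cite{EFHPS} treat zero range dynamics under a spectral gap assumption. Marahrens, Menegaki and Mouhot~\cite{MMM} avoid block estimates for one-species ZRPs in dimensions one and two, with non-decreasing rates that grow linearly and hence do not condense. We are not aware of a later proof that covers the theorem of~\cite{DSZ}.

Here we keep Yau's computation of the entropy production and replace everything that follows it. List the sites along a nearest neighbour path, and let $\pi_m$ be the conditional law of the $m$-th site given the earlier ones. When the Dirichlet form is small, removing a particle from a site has almost the same effect as removing it from the next site. The conditional mean jump rates $\pi_m(g_i)$ therefore almost form a non-negative martingale in $m$, and most of its increments must be small. It follows that, for most $m$,
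\[
  g_i(k+e_i)\,\pi_m(k+e_i)\approx\pi_m(g_i)\,\pi_m(k),
\]
which is the recursion satisfied by the grand canonical measures. By the chain rule, the total relative entropy is the sum of the expected entropies of the $\pi_m$. It only remains to compare one such law with a sub-critical equilibrium. If its entropy is small, a Taylor expansion suffices. Otherwise the entropy inequality does, so the critical boundary is never examined.

Several ingredients have familiar origins. Site-by-site conditioning underlies the martingale method of Lu and Yau~\cite{LY}. Conditioning combined with the chain rule and a telescoping sum is used in information-theoretic proofs of de Finetti's theorem~\cite{BGK,BH}. The martingale property of the predictive laws of an exchangeable sequence is classical, see~\cite{BPR}. Measuring the distance to a law by the error in its defining recursion is the idea of the Stein--Chen method~\cite{Chen}. To our knowledge, the use of these ideas in place of the one-block and large deviation estimates is new.

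\paragraph{Plan of the paper} Section~\ref{Model} describes the process and its equilibria. The results are stated in Section~\ref{Results} and proved in Section~\ref{Proofs}.

\section{The particle model}\label{Model}

Let $e_1,e_2$ be the unit vectors of $\RR^2$ and $|\cdot|$ the $\ell^1$ norm. Quotients and logarithms of vectors are taken coordinatewise. We write $\pi(F)$ for the integral of $F$ against a measure $\pi$.

A \emph{jump rate} is a function $g=(g_1,g_2)\colon\NN^2\to\RR_+^2$ such that, for some $g^*<\infty$,
\begin{gather}
  g_i(k)=0\iff k_i=0,\qquad |g(k)|\le g^*|k|,\label{rate}\\
  g_1(k)g_2(k-e_1)=g_1(k-e_2)g_2(k)\qquad\text{if }k_1,k_2\ge1.\label{compat}
\end{gather}
Let $N\ge3$, let $\T_N^d$ be the discrete torus, and put $n:=N^d$. Configurations are maps $\eta\colon\T_N^d\to\NN^2$, and $e_i^x$ is the configuration consisting of one particle of type $i$ at $x$. The ZRP has generator
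\[
  LF(\eta)=\sum_{i=1,2}\sum_{x\sim y}g_i(\eta(x))\big[F(\eta-e_i^x+e_i^y)-F(\eta)\big],
\]
where the sum runs over ordered pairs of neighbours. As in~\cite[Section~4.2]{DSZ}, each direction has weight one; weights $1/2d$ would only rescale time. The communicating classes are the finite sets on which the number of particles of each type is fixed. We denote by $\mu_t^N$ the law at time $t$ of the process with generator $N^2L$ and initial law $\mu_0^N$.

By~\eqref{compat}, the rules $g!(0)=1$ and $g!(k+e_i)=g_i(k+e_i)\,g!(k)$ define a positive function on $\NN^2$. Set
\[
  Z(\ph):=\sum_k\frac{\ph_1^{k_1}\ph_2^{k_2}}{g!(k)},\qquad
  \bnu_\ph(k):=\frac{1}{Z(\ph)}\frac{\ph_1^{k_1}\ph_2^{k_2}}{g!(k)} .
\]
We assume that the interior $U$ of $\{\ph\in(0,\infty)^2: Z(\ph)<\infty\}$ is non-empty. This, \eqref{rate} and~\eqref{compat} are our only assumptions on $g$, and all three hold in the setting of~\cite{DSZ}. For $\ph\in U$,
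\begin{equation}\label{rec}
  g_i(k+e_i)\,\bnu_\ph(k+e_i)=\ph_i\,\bnu_\ph(k),\qquad\text{and hence}\qquad\bnu_\ph(g)=\ph .
\end{equation}
Let $R(\ph)$ and $\Gamma(\ph)$ be the mean and the covariance matrix of $\bnu_\ph$. They are the gradient and the Hessian of $\log Z$ as a function of $\log\ph$, and $\Gamma$ is positive definite because $\bnu_\ph$ has full support. The set $\log U$ is convex by H\"older's inequality. Thus $R$ is a smooth diffeomorphism of $U$ onto an open set $A$, and
\begin{equation}\label{DR}
  DR(\ph)v=\Gamma(\ph)(v/\ph),\qquad v\in\RR^2.
\end{equation}
The set $A$ consists of the \emph{strictly positive sub-critical densities}, and the \emph{mean jump rate} is $\Phi:=R^{-1}\colon A\to U$.

We use two standard properties of the relative entropy $\HH(\mu|\nu):=\mu(\log\frac{d\mu}{d\nu})$. The \emph{entropy inequality} states that
\begin{equation}\label{EI}
  \mu(F)\le\HH(\mu|\nu)+\log\nu(e^F)
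\end{equation}
if $F$ is non-negative or $\mu$-integrable. The \emph{chain rule} states that if $(\eta_1,\dots,\eta_n)$ has law $\mu$, and $\pi_m$ is the conditional law of $\eta_m$ given $\eta_{<m}:=(\eta_1,\dots,\eta_{m-1})$, then
\begin{equation}\label{chain}
  \HH(\mu|\nu_1\otimes\dots\otimes\nu_n)=\sum_{m=1}^n\EE\,\HH(\pi_m|\nu_m).
\end{equation}

Finally, for $\rho\in C(\T^d;A)$ let $\nu^N_{\rho(\cdot)}:=\bigotimes_x\bnu_{\Phi(\rho(x/N))}$. A sequence $\{\mu^N\}$ is an \emph{entropy-local equilibrium} of profile $\rho$ if $\HH(\mu^N|\nu^N_{\rho(\cdot)})=o(N^d)$.

\section{Main Results}\label{Results}

The first result takes the place of both the one-block estimate and the large deviation bound. It concerns the jump rate with its constant and linear parts removed,
\[
  V_\ph(k):=\frac{g(k)-\ph}{\ph}-\Gamma(\ph)^{-1}\big(k-R(\ph)\big)\in\RR^2,\qquad\ph\in U.
\]
For a finitely supported law $\mu$ on configurations, define
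\[
  a_i^x(\eta):=g_i(\eta(x)+e_i)\,\mu(\eta+e_i^x),\qquad
  J(\mu):=\sum_{i=1,2}\sum_{x\sim y}\sum_\eta|a_i^x(\eta)-a_i^y(\eta)| .
\]
Thus $J(\mu)$ is the total amount by which $\mu$ violates detailed balance.

\begin{theorem}[One-site estimate]\label{OSE}
Let $K\subset U$ be compact. There are $C<\infty$ and $\ee_N\to0$, depending only on $g$ and $K$, such that for every finitely supported law $\mu$ and every product measure $\nu=\bigotimes_{x\in\T_N^d}\bnu_{\ph^x}$ with all $\ph^x\in K$,
\[
  \sum_{x\in\T_N^d}\big|\mu\big(V_{\ph^x}(\eta(x))\big)\big|\le C\,\HH(\mu|\nu)+\ee_N\big(N^d+NJ(\mu)\big).
\]
If $g$ is bounded, then $\ee_N=O(N^{-\alpha})$ for some $\alpha>0$.
\end{theorem}

\begin{theorem}[Hydrodynamic limit]\label{HL}
Let $\rho\in C^{1,2}([0,T]\times\T^d;A)$ solve~\eqref{PDE}. There are $C,N_0<\infty$ and $\ee_N'\to0$, depending only on $g$ and $\rho$, such that for all $N\ge N_0$ and every initial law $\mu_0^N$,
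\begin{equation}\label{main}
  \sup_{t\le T}\HH(\mu_t^N|\nu^N_{\rho_t(\cdot)})\le C\big(\HH(\mu_0^N|\nu^N_{\rho_0(\cdot)})+\ee_N'N^d\big).
\end{equation}
If $g$ is bounded and the second spatial derivatives of $\rho_t$ are H\"older continuous, uniformly in $t$, then $\ee'_N=O(N^{-\alpha'})$ for some $\alpha'>0$.
\end{theorem}

\begin{cor}\label{LE}
Let $\rho\in C^{1,2}_{\rm loc}([0,T_{\max})\times\T^d;A)$ solve~\eqref{PDE}, and let $\{\mu_0^N\}$ be an entropy-local equilibrium of profile $\rho_0$. Then, for every $t<T_{\max}$, $\{\mu_t^N\}$ is an entropy-local equilibrium of profile $\rho_t$. Moreover, for every $G\in C(\T^d)$ and every bounded cylinder function $F$,
\[
  \lim_{N\to\infty}\EE_{\mu_t^N}\Big|\frac1{N^d}\sum_xG(x/N)F(\tau_x\eta)-\int_{\T^d}G(u)\widetilde F(\rho_t(u))\,du\Big|=0,
\]
where $\tau_x$ is the shift by $x$ and $\widetilde F(\rho)$ is the mean of $F$ under the product of the measures $\bnu_{\Phi(\rho)}$.
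\end{cor}

Applied to the maximal $C^{1,2+\theta}_{\rm loc}$ solution with values in $A$, the corollary is~\cite[Theorem~3.2]{DSZ}. There, condensing rates are also required to be bounded, to have regular tails and to have a partition function that is continuous at the critical boundary. None of this is needed here, and the non-condensing cases are covered by the same proof.

\section{Proofs}\label{Proofs}

\subsection{Proof of Theorem~\ref{OSE}}

We measure how far a finitely supported law $\pi$ on $\NN^2$ is from satisfying~\eqref{rec} by its \emph{defect} $\delta(\pi):=\delta_1(\pi)+\delta_2(\pi)$, where
\[
  \delta_i(\pi):=\frac1{(1+\pi(g_i))^2}\sum_k\big|g_i(k+e_i)\pi(k+e_i)-\pi(g_i)\pi(k)\big|\le\frac{2\pi(g_i)}{(1+\pi(g_i))^2}\le\frac12 .
\]
The prefactor serves only to accommodate unbounded rates.

Enumerate $\T_N^d$ as $x_1,\dots,x_n$ with $x_m\sim x_{m+1}$. Such a path is obtained by induction on $d$, by traversing successive layers in alternating directions. Let $\eta$ have law $\mu$, write $\eta_m:=\eta(x_m)$, and let $\pi_m$ be the conditional law of $\eta_m$ given $\eta_{<m}$. The first lemma shows that these laws have small defect on average.

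\begin{lemma}\label{defect}
For every finitely supported law $\mu$,
\[
  \sum_{m=1}^n\EE\,\delta(\pi_m)\le4N^{-1/2}\big(n+NJ(\mu)\big).
\]
\end{lemma}

\begin{proof}
Fix $i$. Put $J:=J(\mu)$, $v_m:=\pi_m(g_i)$ and $w_m:=1+v_m$. For $m<n$ let $j_m:=\sum_\eta|a_i^{x_m}(\eta)-a_i^{x_{m+1}}(\eta)|$, so that $\sum_mj_m\le J$. Let $F$ be any function of $(\eta_{<m},\eta_m)$ with $|F|\le1$. Then
\begin{align*}
  \sum_\eta a_i^{x_m}(\eta)F&=\EE\big[g_i(\eta_m)F(\eta_{<m},\eta_m-e_i)\big],\\
  \sum_\eta a_i^{x_{m+1}}(\eta)F&=\EE\big[g_i(\eta_{m+1})F(\eta_{<m},\eta_m)\big]=\EE\big[v_{m+1}F(\eta_{<m},\eta_m)\big],
\end{align*}
because removing a particle from $x_{m+1}$ does not change $F$. Therefore
\begin{equation}\label{move}
  \EE\big[g_i(\eta_m)F(\eta_{<m},\eta_m-e_i)\big]-\EE\big[v_{m+1}F(\eta_{<m},\eta_m)\big]\in[-j_m,j_m].
\end{equation}
We use this twice.

First take $F=w_m^{-2}$, which depends only on $\eta_{<m}$. The first term in~\eqref{move} is then $\EE[v_mw_m^{-2}]$, so $\EE[(w_{m+1}-w_m)/w_m^2]\le j_m$. Now
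\[
  \frac{(w_{m+1}-w_m)^2}{w_m^2w_{m+1}}=\frac{w_{m+1}-w_m}{w_m^2}+\frac1{w_{m+1}}-\frac1{w_m},
  \qquad
  \frac{w_{m+1}}{w_m^2}=\frac{w_{m+1}-w_m}{w_m^2}+\frac1{w_m}.
\]
Take expectations and sum over $m<n$. Since $w_m\ge1$, the first sum telescopes to at most $1+J$, and the second is at most $n+J$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{incr}
  \sum_{m<n}\EE\frac{|v_{m+1}-v_m|}{w_m^2}\le\sqrt{(1+J)(n+J)} .
\end{equation}

Next take $F(\eta_{<m},k)=w_m^{-2}\operatorname{sgn}\big[g_i(k+e_i)\pi_m(k+e_i)-v_m\pi_m(k)\big]$. By the definition of $\delta_i$ and by~\eqref{move},
\[
  \EE\,\delta_i(\pi_m)=\EE\big[g_i(\eta_m)F(\eta_{<m},\eta_m-e_i)\big]-\EE\big[v_mF(\eta_{<m},\eta_m)\big]
  \le j_m+\EE\frac{|v_{m+1}-v_m|}{w_m^2}.
\]
Sum over $m<n$ and $i=1,2$, and use~\eqref{incr} and $\delta(\pi_n)\le1$. This gives
\[
  \sum_{m=1}^n\EE\,\delta(\pi_m)\le1+2J+2\sqrt{(1+J)(n+J)}\le1+2J+\sqrt N(1+J)+\frac{n+J}{\sqrt N},
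\]
and the claim follows because $n\ge N$.
\end{proof}

We now work on a single site. Choose $r>0$ such that the closed $r$-neighbourhood $K'$ of $K$ lies in $U$, and then $s>0$ such that $e^{2s}K'\subset U$. In the rest of this subsection $C$ denotes constants that depend only on $g$ and $K$. For $\psi\in K'$ we have
\begin{equation}\label{mom}
  \bnu_\psi(e^{2s|k|})=Z(e^{2s}\psi)/Z(\psi)\le C.
\end{equation}
For $M\in\NN$ and $F=s(1+|k|)\mathbf 1_{\{|k|\ge M\}}$, this gives $\log\bnu_\psi(e^F)\le\bnu_\psi(e^F-1)\le Ce^{-sM}$. Hence, by~\eqref{EI}, every law $\pi$ on $\NN^2$ satisfies
\begin{equation}\label{tail}
  \pi\big((1+|k|)\mathbf 1_{\{|k|\ge M\}}\big)\le C\big(\HH(\pi|\bnu_\psi)+e^{-sM}\big),\qquad\psi\in K'.
\end{equation}
Put $p_M:=\min\{\bnu_\psi(k):\psi\in K',\ |k|\le M\}>0$.

\begin{lemma}\label{site}
For every $\ph\in K$, every $M\in\NN$ and every finitely supported law $\pi$ on $\NN^2$,
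\[
  |\pi(V_\ph)|\le C\big(\HH(\pi|\bnu_\ph)+e^{-sM}+\delta(\pi)/p_M\big).
\]
\end{lemma}

\begin{proof}
Write $h:=\HH(\pi|\bnu_\ph)$ and $\psi:=\pi(g)$. Since $|V_\ph(k)|\le C(1+|k|)$, the case $M=0$ of~\eqref{tail} gives $|\pi(V_\ph)|\le C(h+1)$. We may therefore assume that $h\le h_0$, where $h_0\in(0,1]$ is a small constant depending only on $g$ and $K$.

The variable $Y=g_i-\ph_i$ is centred under $\bnu_\ph$. By~\eqref{rate}, \eqref{mom} and $e^y\le1+y+y^2e^{|y|}$, we have $\log\bnu_\ph(e^{\lambda Y})\le C\lambda^2$ for $|\lambda|\le s/g^*$. Applying~\eqref{EI} to $\lambda Y$ with $\lambda=\pm\sqrt h\,s/g^*$ yields $|\psi-\ph|\le C\sqrt h$. We fix $h_0$ so that this is at most $r$. Then the segment from $\ph$ to $\psi$ lies in $K'$, and by~\eqref{rec}, \eqref{DR} and Taylor's formula,
\begin{equation}\label{taylor}
  |\bnu_\psi(V_\ph)|=\big|\Gamma(\ph)^{-1}\big[R(\psi)-R(\ph)-DR(\ph)(\psi-\ph)\big]\big|\le C|\psi-\ph|^2\le Ch .
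\end{equation}

It remains to compare $\pi$ with $\bnu_\psi$. By~\eqref{rec}, the ratio $q:=\pi/\bnu_\psi$ satisfies
\[
  q(k+e_i)-q(k)=\frac{g_i(k+e_i)\pi(k+e_i)-\psi_i\pi(k)}{\psi_i\,\bnu_\psi(k)} .
\]
Summing along an increasing lattice path from $0$ to $k$, and using $\psi\in K'$, we get $|q(k)-q(0)|\le C\delta(\pi)/p_M$ for $|k|<M$. Also $q(0)\le Z(\psi)\le C$. Now write
\[
  \pi(V_\ph)=q(0)\,\bnu_\psi(V_\ph)+\sum_{|k|<M}\big(q(k)-q(0)\big)\bnu_\psi(k)V_\ph(k)
  +\sum_{|k|\ge M}\big(\pi(k)-q(0)\bnu_\psi(k)\big)V_\ph(k).
\]
In norm, the first term is at most $Ch$ by~\eqref{taylor}, and the second is at most $C\delta(\pi)/p_M$ by~\eqref{mom}. The third is at most $C(h+e^{-sM})$ by~\eqref{tail}, applied once to $\pi$ relative to $\bnu_\ph$ and once to $\bnu_\psi$ relative to itself.
\end{proof}

To prove the theorem, note that $\mu(V_{\ph^{x_m}}(\eta_m))=\EE\,\pi_m(V_{\ph^{x_m}})$. Apply Lemma~\ref{site} to each $\pi_m$ and sum over $m$. By the chain rule~\eqref{chain} and Lemma~\ref{defect},
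\[
  \sum_x\big|\mu\big(V_{\ph^x}(\eta(x))\big)\big|\le C\,\HH(\mu|\nu)+C\Big(e^{-sM}+\frac1{p_M\sqrt N}\Big)\big(n+NJ(\mu)\big)
\]
for every $M$. So we can take $\ee_N:=C\inf_M(e^{-sM}+p_M^{-1}N^{-1/2})$, which tends to zero. If $g$ is bounded, then $g!(k)\le\|g\|_\infty^{|k|}$, so $p_M\ge e^{-\kappa(M+1)}$ for some $\kappa>0$. The choice $M=\lfloor(\log N)/4\kappa\rfloor$ then gives $\ee_N=O(N^{-1/4}+N^{-s/4\kappa})$. \qed

\subsection{Proof of Theorem~\ref{HL}}

Put $\ph:=\Phi(\rho)$ and $K:=\ph([0,T]\times\T^d)$, a compact subset of $U$. Constants may now also depend on $\rho$. We abbreviate
\[
  \ph^x:=\ph(t,x/N),\qquad\mu_t:=\mu_t^N,\qquad\nu_t:=\nu^N_{\rho_t(\cdot)},\qquad H(t):=\HH(\mu_t|\nu_t).
\]
Let $\Delta_N\ph^x:=N^2\sum_{y:\,y\sim x}(\ph^y-\ph^x)$. Since $\ph\in C^{1,2}$,
\[
  \omega_N:=\sup_{t\le T,\,x}|\Delta_N\ph^x-\Delta\ph(t,x/N)|\to0,
\]
and $\omega_N=O(N^{-\theta})$ if the second spatial derivatives are uniformly $\theta$-H\"older continuous.

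It suffices to prove~\eqref{main} for finitely supported $\mu_0$. Indeed, conditioning on having at most $\ell$ particles commutes with the dynamics, and the entropies of the conditioned laws converge to $H(t)$ as $\ell\to\infty$, for every $t$. For finitely supported $\mu_0$, the law $\mu_t$ lives on a fixed finite union of communicating classes and is positive there for $t>0$. Hence $H$ is continuous on $[0,T]$ and differentiable for $t>0$.

The next lemma is Yau's computation~\cite{Yau}, with the Dirichlet form retained as in~\cite{JM}. With $a_i^x$ formed from $\mu_t$, define
\[
  b_i^x:=\frac{a_i^x}{\ph_i^x},\qquad
  D:=\sum_{i=1,2}\sum_{x\sim y}\sum_\eta\ph_i^x\Big(\sqrt{b_i^x(\eta)}-\sqrt{b_i^y(\eta)}\Big)^2 .
\]

\begin{lemma}\label{prod}
For $0<t\le T$,
\begin{align}
  H'&\le-N^2D+C\sum_x\big|\mu_t\big(V_{\ph^x}(\eta(x))\big)\big|+C\omega_N(n+H),\label{yau}\\
  NJ(\mu_t)&\le N^2D+C(n+H).\label{JD}
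\end{align}
\end{lemma}

\begin{proof}
Let $\beta_i^x:=\sum_\eta b_i^x(\eta)=\mu_t(g_i(\eta(x)))/\ph_i^x$. By~\eqref{rate}, the chain rule and~\eqref{tail} with $M=0$,
\begin{equation}\label{mass}
  \sum_{i,x}\beta_i^x\le C\sum_x\mu_t(|\eta(x)|)\le C(n+H).
\end{equation}
With $f:=\mu_t/\nu_t$, the forward equation gives
\[
  H'=N^2\mu_t(L\log f)-\mu_t(\partial_t\log\nu_t).
\]
By~\eqref{rec}, $b_i^x(\eta)=\nu_t(\eta)f(\eta+e_i^x)$. In particular $b_i^x(\eta)$ and $b_i^y(\eta)$ vanish together, and we omit such terms. Using $b\log(b'/b)\le2\sqrt{bb'}-2b=b'-b-(\sqrt b-\sqrt{b'})^2$, we find
\[
  \mu_t(L\log f)=\sum_i\sum_{x\sim y}\sum_\eta\ph_i^x\,b_i^x\log\frac{b_i^y}{b_i^x}
  \le-D+\sum_i\sum_{x\sim y}\ph_i^x(\beta_i^y-\beta_i^x).
\]
After summation by parts, and since $\sum_x\Delta_N\ph^x=0$, the last sum equals $N^{-2}\sum_{i,x}(\beta_i^x-1)\Delta_N\ph_i^x$. By~\eqref{mass},
\[
  N^2\mu_t(L\log f)\le-N^2D+\sum_x\Big\langle\Delta\ph(t,x/N),\frac{\mu_t(g(\eta(x)))-\ph^x}{\ph^x}\Big\rangle+C\omega_N(n+H).
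\]
On the other hand, \eqref{PDE} and~\eqref{DR} give $\partial_t\log\ph=\Gamma(\ph)^{-1}\Delta\ph$. As $\Gamma$ is symmetric,
\[
  \partial_t\log\nu_t(\eta)=\sum_x\big\langle\partial_t\log\ph^x,\eta(x)-R(\ph^x)\big\rangle
  =\sum_x\big\langle\Delta\ph(t,x/N),\Gamma(\ph^x)^{-1}(\eta(x)-R(\ph^x))\big\rangle .
\]
Subtracting the mean of this from the previous bound produces $\sum_x\langle\Delta\ph(t,x/N),\mu_t(V_{\ph^x}(\eta(x)))\rangle$. Since $\Delta\ph$ is bounded, \eqref{yau} follows.

For $x\sim y$ we have $N|\ph^x-\ph^y|\le C$. Together with $N|b-b'|\le N^2(\sqrt b-\sqrt{b'})^2+(b+b')/2$, this gives
\[
  N|a_i^x-a_i^y|\le N\ph_i^x|b_i^x-b_i^y|+Cb_i^y\le N^2\ph_i^x\Big(\sqrt{b_i^x}-\sqrt{b_i^y}\Big)^2+C(b_i^x+b_i^y).
\]
Summing and using~\eqref{mass} proves~\eqref{JD}.
\end{proof}

Insert Theorem~\ref{OSE} into~\eqref{yau} and then use~\eqref{JD}. The result is
\[
  H'\le-(1-C\ee_N)N^2D+CH+C(\ee_N+\omega_N)\,n .
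\]
For large $N$ the first term is non-positive, and Gronwall's inequality gives~\eqref{main} with $\ee_N':=\ee_N+\omega_N$. The algebraic rate follows from the rates for $\ee_N$ and $\omega_N$. \qed

\subsection{Proof of Corollary~\ref{LE}}

Theorem~\ref{HL}, applied with any $T\in[t,T_{\max})$, $T>0$, gives $H(t)=o(n)$, which is the first claim. The second follows in the usual way. Let $X:=n^{-1}\sum_xG(x/N)F(\tau_x\eta)$. Changing $\eta$ at one site changes $X$ by at most $c/n$, where $c$ depends only on $F$ and $G$. Since $\nu_t$ is a product measure, the bounded differences inequality~\cite{McD} gives $\nu_t(e^{\lambda(X-\nu_t(X))})\le e^{\lambda^2c^2/8n}$ for all real $\lambda$. Applying~\eqref{EI} to $\lambda|X-\nu_t(X)|$ with $\lambda=\sqrt{n(H(t)+1)}$, we obtain
\[
  \mu_t\big(|X-\nu_t(X)|\big)\le\frac{H(t)+\log2+\lambda^2c^2/8n}{\lambda}\le\Big(1+\frac{c^2}8\Big)\sqrt{\frac{H(t)+1}n}\to0 .
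\]
Finally, $\ph\mapsto\bnu_\ph$ is uniformly continuous in total variation on compact subsets of $U$. So $\nu_t(X)$ differs by $o(1)$ from a Riemann sum for $\int G(u)\widetilde F(\rho_t(u))\,du$, and therefore converges to this integral. \qed

\end{document}
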